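\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\va}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\textbf{A short existence proof for a conformally invariant integral equation on the ball}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xiong used blow up analysis to solve a critical integral equation with Poisson kernel, for antipodally symmetric coefficients satisfying a global flatness condition. We derive his theorem from the inverse function theorem in half a page. The flatness constant must be measured relative to the minimum of the coefficient. This normalization is tacit in the original proof, and we show by an example that the statement is false without it.
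\end{abstract}

\section{Introduction}

The Nirenberg problem has a nonlocal counterpart in which the Sobolev inequality is replaced by an isoperimetric inequality for harmonic functions. Xiong \cite{X} proved an existence theorem for it under antipodal symmetry. The purpose of this paper is to give an elementary proof of that theorem.

Let $B$ be the unit ball of $\R^n$, $n\ge3$, and let $S=\partial B$. Both carry their uniform \emph{probability} measures, denoted by $\ud x$ and $\ud\xi$. The Poisson kernel, the Poisson integral and its adjoint are
\[
P(x,\xi)=\frac{1-|x|^2}{|x-\xi|^n},\quad
\cP v(x)=\int_S P(x,\xi)v(\xi)\,\ud\xi,\quad
\cP^*f(\xi)=\int_B P(x,\xi)f(x)\,\ud x .
\]
Put $p=\frac{2(n-1)}{n-2}$ and $r=\frac{2n}{n-2}$, with conjugate exponents $p'$ and $r'$. In this notation the sharp inequality of Hang-Wang-Yan (\cite{HWY}, \cite[Theorem 3.1]{HWY2}) and its dual read
\begin{equation}\label{eq:HWY}
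\|\cP v\|_{L^r(B)}\le\|v\|_{L^p(S)},\qquad
\|\cP^*f\|_{L^{p'}(S)}\le\|f\|_{L^{r'}(B)} .
\end{equation}
Given a positive $K\in C(S)$, the positive critical points of $\|\cP v\|_r/(\int_SK|v|^p)^{1/p}$ are, up to constant factors, the solutions $v\in L^p(S)$ of
\begin{equation}\label{eq:main}
Kv^{p-1}=\cP^*\big((\cP v)^{r-1}\big),\qquad v>0\quad\mbox{on }S.
\end{equation}
For every constant $\tau>0$,
\begin{equation}\label{eq:scale}
v\mbox{ solves \eqref{eq:main} for }K
\quad\Longleftrightarrow\quad
\tau^{\frac{n-2}{2}}v\mbox{ solves \eqref{eq:main} for }\tau K .
\end{equation}
In particular, the factor $1/n$ by which the right side of the equation in \cite{X} differs from ours is immaterial. A Kazdan-Warner identity \cite{HWY2} rules out some coefficients, such as $2+\xi_n$. We call a function \emph{even} if it is invariant under $\xi\mapsto-\xi$.

\begin{thm}[Xiong \cite{X}]\label{thm:A}
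Let $n\ge3$ and $q>n-1$. There is $\delta=\delta(n,q)>0$ with the following property. If $K\in C(S)$ is positive and even, and has a minimum point $\xi_1$ such that
\begin{equation}\label{eq:flat}
K(\xi)-K(\xi_1)\le\delta\,K(\xi_1)\,|\xi-\xi_1|^q\quad\mbox{for all }\xi\in S,
\end{equation}
then \eqref{eq:main} has a positive, even, continuous solution.
\end{thm}

In \cite{X} the function $K$ is $C^1$, and \eqref{eq:flat} is printed without the factor $K(\xi_1)$ on the right. The two conditions agree under the normalization $\min K=1$. The proof in \cite{X} uses that factor: in its Proposition 3.2, $K(\xi_1)$ is taken out of the term containing $\delta$. Without any normalization the statement cannot be proved, because of the following example.

\begin{thm}\label{thm:B}
For every $n\ge3$ there is a smooth, positive, even function $K$, constant near a minimum point, for which \eqref{eq:main} has no solution in $L^p(S)$.
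\end{thm}

For this $K$ and any $q$ and $\delta$, a small multiple $\tau K$ satisfies the unnormalized condition, and by \eqref{eq:scale} it admits no solution. So Theorem \ref{thm:A} is the correct form of the result. Theorem \ref{thm:B} also answers negatively, for the Poisson kernel, the question of Du-Jin-Yang \cite{DJY} whether local flatness is sufficient.

The proof in \cite{X} is modelled on the theory of the Nirenberg problem, where the corresponding results are due to Moser \cite{M} and Escobar-Schoen \cite{ES}. It combines the sharp inequality \eqref{eq:HWY}, subcritical approximation, regularity theory, a blow up analysis and a trial function with two bubbles. Du-Jin-Yang \cite{DJY}, who treat a family of kernels, saw that a constant trial function is enough, and obtained existence for even $K\in C^1$ with $\max K<2^{1/n}\min K$. Their proof keeps the other four ingredients.

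Our proof uses none of them. Condition \eqref{eq:flat} makes $K/K(\xi_1)$ uniformly close to $1$. For $K=1$ the function $v=1$ is a solution, and the kernel of the linearized equation consists of odd functions. Hence the inverse function theorem applies in the even class. This device is known for the local Nirenberg problem; see Delano\"e \cite{D} and the references there. The eigenvalues we need appear also in Frank-Peteranderl-Read \cite{FPR}.

Section \ref{sec:local} contains the whole proof of Theorem \ref{thm:A}. The other two sections are complements, on which that proof does not depend. Section \ref{sec:var} shows that the further information given by the variational method, namely a maximizer and an explicit $\delta$, can also be obtained without blow up analysis. Section \ref{sec:non} proves Theorem \ref{thm:B}.

\section{A local inversion argument}\label{sec:local}

Let $E$ be the Banach space of even continuous functions on $S$, with the maximum norm.

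\begin{prop}\label{prop:local}
There is $\delta_0=\delta_0(n)>0$ such that \eqref{eq:main} has a positive solution $v\in E$ whenever $K\in E$ and $\|K-1\|_\infty\le\delta_0$.
\end{prop}

\begin{proof}
The operator $\cP:C(S)\to C(\bar B)$ is bounded and $\cP1=1$. The functions $P(\cdot,\xi)$ are rotations of one another. Hence $\cP^*1$ is constant, equal to $1$ by Fubini's theorem, and $\xi\mapsto P(\cdot,\xi)$ is continuous from $S$ to $L^1(B)$. By the Arzel\`a-Ascoli theorem, $\cP^*:C(\bar B)\to C(S)$ is compact. Both operators preserve evenness, and $\cP v\ge\min v$. Therefore
\[
F(v)=v^{1-p}\,\cP^*\big((\cP v)^{r-1}\big)
\]
is a $C^1$ map from the open set $\{v\in E:v>0\}$ to $E$. Equation \eqref{eq:main} is $F(v)=K$, and
\[
F(1)=1,\qquad F'(1)=(r-1)\,\cP^*\cP-(p-1)\,\mathrm{Id}.
\]

Let $H$ be a homogeneous harmonic polynomial of degree $\ell$. Since $\cP H=H$ and $P(\rho\eta,\xi)=P(\rho\xi,\eta)$ for $\xi,\eta\in S$, polar coordinates give
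\[
\cP^*\cP H(\xi)=\int_0^1n\rho^{n-1+\ell}H(\rho\xi)\,\ud\rho=\frac{n}{n+2\ell}H(\xi).
\]
As $\cP^*\cP$ is symmetric, it follows that for $\varphi\in E$,
\[
\int_SH\,F'(1)\varphi\,\ud\xi=\frac{2n(1-\ell)}{(n-2)(n+2\ell)}\int_SH\varphi\,\ud\xi .
\]
If $F'(1)\varphi=0$, then $\varphi$ is orthogonal to the spherical harmonics of every degree $\ell\ne1$. Being even, it is orthogonal to those of degree $1$ as well, so $\varphi=0$. By the Fredholm alternative $F'(1)$ is invertible on $E$. By the inverse function theorem the range of $F$ contains a neighborhood of $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $\delta=2^{-q}\delta_0$. By \eqref{eq:scale} we may assume $K(\xi_1)=1$. Since $|\xi-\xi_1|\le2$, condition \eqref{eq:flat} gives $1\le K\le1+\delta_0$, and Proposition \ref{prop:local} applies.
\end{proof}

\section{A variational complement}\label{sec:var}

Let $K\in E$ with $\min K=1$. Write $\|v\|_K=(\int_SK|v|^p)^{1/p}$ and
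\[
\Lambda=\sup\big\{\|\cP v\|_r^r:\ v\in L^p(S)\mbox{ even},\ \|v\|_K=1\big\}.
\]
The following criterion is Proposition 3.1 of \cite{X}. In our proof, Step 1 is an improved inequality under symmetry in the spirit of \cite{M}. Step 2 applies the Euler-Lagrange map to a maximizing sequence, as Kalachev-Sadov \cite{KS} do for convolutions.

\begin{prop}\label{prop:var}
If $\Lambda>2^{-1/(n-1)}$, then $\Lambda$ is attained by a multiple of a solution of \eqref{eq:main}.
\end{prop}

\begin{proof}
Let $v_j\ge0$ be a maximizing sequence with $v_j\rightharpoonup v$ in $L^p(S)$.

\textbf{Step 1.} The limit is not zero.

Fix $0<\va<1$ and $e\in S$. If $x\cdot e>\va|x|$ and $\xi\cdot e\le0$, then $|x-\xi|\ge\va$. The restriction of the even function $v_j$ to $\{\xi\cdot e>0\}$ has $L^p$ norm at most $2^{-1/p}$. Hence \eqref{eq:HWY} gives
\[
\int_{\{x\cdot e>\va|x|\}}(\cP v_j)^r\,\ud x\le\big(2^{-1/p}+\va^{-n}\|v_j\|_1\big)^r .
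\]
The average of the left side over $e$ is $\theta_\va\|\cP v_j\|_r^r$, where $\theta_\va$ is the measure of $\{\xi\in S:\xi_n>\va\}$. If $v=0$, then $\|v_j\|_1\to0$, so $\theta_\va\Lambda\le2^{-n/(n-1)}$. Since $\theta_\va\to1/2$ as $\va\to0$, this contradicts the hypothesis.

\textbf{Step 2.} The limit solves the equation.

Define even functions $w_j,w\ge0$, which lie in $L^p(S)$ by \eqref{eq:HWY}, by
\[
\Lambda Kw_j^{p-1}=\cP^*\big((\cP v_j)^{r-1}\big),\qquad
\Lambda Kw^{p-1}=\cP^*\big((\cP v)^{r-1}\big).
\]
The functions $(\cP v_j)^{r-1}$ are bounded in $L^{r'}$ and converge pointwise to $(\cP v)^{r-1}$, hence also in $L^1$. Since $\cP^*$ is bounded on $L^1$, we have $w_j\to w$ a.e.\ along a subsequence. By H\"older's inequality,
$\Lambda\|w_j\|_K^p=\int_B(\cP v_j)^{r-1}\cP w_j\le\Lambda\|w_j\|_K$, so $\|w_j\|_K\le1$. Thus
\[
\int_SK\Big(\frac{w_j^p}{p'}+\frac{v_j^p}{p}-w_j^{p-1}v_j\Big)\ud\xi
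\le1-\Lambda^{-1}\|\cP v_j\|_r^r\to0 .
\]
The integrand is nonnegative by Young's inequality, so it tends to $0$ a.e.\ along a subsequence. The case of equality in Young's inequality then forces $v_j\to w$ a.e. Hence $v=w$. This function is positive by Step 1, and solves \eqref{eq:main} for $\Lambda K$. Finally, $\Lambda\|v\|_K^p=\|\cP v\|_r^r\le\Lambda\|v\|_K^r$ and $0<\|v\|_K\le1$. So $\|v\|_K=1$ and $v$ is a maximizer.
\end{proof}

Testing with a constant, as in \cite{DJY}, gives $\Lambda\ge(\int_SK)^{-n/(n-1)}$. So \eqref{eq:main} is solvable for every positive $K\in E$ with $\int_SK\,\ud\xi<2^{1/n}\min K$. The solution is continuous by Lemma \ref{lem:reg} below. In particular, one may take $\delta=2^{-q}(2^{1/n}-1)$ in Theorem \ref{thm:A}.

\section{A nonexistence example}\label{sec:non}

Our coefficient is small on two tiny antipodal caps and very large elsewhere. Moving spheres give pointwise bounds for any solution, and these contradict a localized Kazdan-Warner identity. The use of reflections to prove nonexistence for symmetric coefficients follows Bianchi's work \cite{B} on the scalar curvature equation. For moving planes and spheres in integral equations, see Chen-Li-Ou \cite{CLO} and Li \cite{L}.

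For a solution $v$ of \eqref{eq:main} we write
\[
U=\cP v,\qquad f=U^{r-1},\qquad h=\cP^*f=Kv^{p-1}.
\]
By Green's formula, $h=-\partial_\nu\psi$, where $\nu$ is the outer normal, $-\Delta\psi=nf$ in $B$ and $\psi=0$ on $S$. We shall often use
\begin{equation}\label{eq:P}
2^{-n}(1-|x|^2)\le P(x,\xi)\le2|x-\xi|^{1-n}.
\end{equation}
The first lemma is of a standard type (compare \cite{L,HWY,DJY}).

\begin{lem}\label{lem:reg}
Every solution $v\in L^p(S)$ of \eqref{eq:main} is continuous. It is smooth if $K$ is smooth.
\end{lem}

\begin{proof}
By \eqref{eq:HWY}, $W=U^{p-1}\in L^2(B)$ and $V=U^{r-p}\in L^n(B)$. One of $|x-\xi|$, $|y-\xi|$ is at least $|x-y|/2$, so \eqref{eq:P} gives $\int_SP(x,\xi)P(y,\xi)\,\ud\xi\le C|x-y|^{1-n}$. By Jensen's inequality,
\[
W(x)\le\cP(v^{p-1})(x)\le C\int_B|x-y|^{1-n}V(y)W(y)\,\ud y\le TW(x)+C_L,
\]
where $Tg(x)=C\int_{\{U>L\}}|x-y|^{1-n}V(y)g(y)\,\ud y$ and $C_L$ is a constant. Given $2<s<\infty$, the H\"older and Hardy-Littlewood-Sobolev inequalities show that $T$ has norm at most $1/2$ on both $L^2$ and $L^s$ if $L$ is large. Iterating, $W\le\sum_{j\ge0}T^jC_L\in L^s$. So $f\in L^s$ for all $s<\infty$, and $h$ is H\"older continuous by the $W^{2,s}$ estimate for $\psi$. If $K$ is smooth, Schauder estimates for $U$ and $\psi$ show that $v\in C^{j,\alpha}$ implies $v\in C^{j+1,\alpha}$.
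\end{proof}

Let $e_n=(0,\dots,0,1)$, $d(x)=\min\{|x-e_n|,|x+e_n|\}$ and $0<\va<1/8$. Choose a smooth function $k$ on $S$, depending only on $d$, such that
\[
k=1\ \mbox{ for }d\le\va,\qquad k=\va^{n-1}\ \mbox{ for }d\ge2\va,
\]
and $k$ is strictly decreasing in $d$ in between. Put $K=k^{1-p}$. This function is smooth and even, and equals its minimum near $\pm e_n$.

Suppose that $v$ solves \eqref{eq:main}, that is,
\[
v=kh^\gamma,\qquad\gamma=\frac{n-2}{n}=p'-1 .
\]
No symmetry of $v$ is assumed. From now on, $c$ and $C$ are positive constants depending only on $n$.

\begin{lem}\label{lem:mono}
If $\xi,\eta\in S$, $\xi_n\eta_n\ge0$ and $d(\eta)<d(\xi)$, then $v(\xi)\le Cv(\eta)$.
\end{lem}

\begin{proof}
For $|a|>1$ let
\[
J(x)=\frac{\sqrt{|a|^2-1}}{|x-a|},\qquad x^a=a+J(x)^2(x-a).
\]
The inversion $x\mapsto x^a$ preserves $B$ and $S$. Let $D_a=B\cap\{J>1\}$ and $\Gamma_a=S\cap\{J>1\}=\{\xi\in S:\xi\cdot a>1\}$. The Kelvin transforms $U_a=J^{n-2}U(x^a)$ and $\psi_a=J^{n-2}\psi(x^a)$ satisfy $\Delta U_a=0$ and $-\Delta\psi_a=nU_a^{r-1}$. They agree with $U$ and $\psi$ where $J=1$. On $S$ we have
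\[
h_a:=-\partial_\nu\psi_a=J^nh(\xi^a),\qquad v_a:=U_a|_S=k(\xi^a)h_a^\gamma .
\]

Call $a$ \emph{admissible} if $a_n=0$, or if $d>2\va$ on $\Gamma_a$. For admissible $a$,
\begin{equation}\label{eq:k}
k(\xi)\le k(\xi^a)\quad\mbox{on }\Gamma_a,\quad\mbox{with strict inequality somewhere.}
\end{equation}
Indeed, $\xi^a_n=J^2\xi_n$ in the first case, and $k(\xi)=\min k$ in the second. For strictness take $\xi=\zeta^a$, where $\va<d(\zeta)<2\va$ and $\zeta\cdot a\le0$.

\textbf{Step 1.} If $a$ is admissible, then $v\le v_a$ on $\Gamma_a$.

Let $w=(v-v_a)_+$ on $\Gamma_a$ and $w=0$ on the rest of $S$. We write $M$ for constants that may depend on $v$ but not on $a$. The maximum principle gives $U-U_a\le\cP w$ in $D_a$, and hence $-\Delta(\psi-\psi_a)\le M\cP w$ there. Compare $\psi-\psi_a$, which vanishes on $\partial D_a$, with the Green potential of $M\cP w$ in $B$. This yields
\[
h-h_a\le M\cP^*\cP w\quad\mbox{on }\Gamma_a .
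\]
Where $w>0$, \eqref{eq:k} gives $w\le h^\gamma-h_a^\gamma\le h^{\gamma-1}(h-h_a)$. Thus $w\le M\cP^*\cP w$. By \eqref{eq:HWY} and the inequalities of Jensen and H\"older,
\[
\|w\|_{p'}\le M\|\cP w\|_{r'}\le M\|w\|_{r'}\le M|\{w>0\}|^{\frac1{r'}-\frac1{p'}}\|w\|_{p'} .
\]
Since $r'<p'$, there is $\sigma>0$ independent of $a$ such that
\begin{equation}\label{eq:small}
|\{w>0\}|<\sigma\quad\Longrightarrow\quad w\equiv0 .
\end{equation}

If $w\equiv0$, then $h\le h_a$ on $\Gamma_a$, so $v<v_a$ somewhere on $\Gamma_a$ by \eqref{eq:k}. The strong maximum principle gives $U<U_a$ in $D_a$. Hopf's lemma then gives $h<h_a$, and so $v<v_a$, on all of $\Gamma_a$.

Now consider the points $ta$ with $1/|a|<t\le1$, which are all admissible. The set of $t$ for which $w\equiv0$ is closed. It contains all $t$ near $1/|a|$, by \eqref{eq:small} and since $|\Gamma_{ta}|\to0$. It is open by \eqref{eq:small}, the strict inequality just proved, and continuity. Hence it contains $t=1$.

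\textbf{Step 2.} Choice of $a$.

For distinct $\xi,\eta\in S$ and $s>0$, let $a=\xi+s(\xi-\eta)$. Then $|a|^2-1=s(1+s)|\xi-\eta|^2$, $J(\xi)^2=1+1/s$ and $\xi^a=\eta$. If $a$ is admissible, Step 1 gives
\[
v(\xi)\le(1+1/s)^{\frac{n-2}2}v(\eta).
\]
If $\xi_n\ne0$ and $\eta_n/\xi_n>1$, choose $1+1/s=\eta_n/\xi_n$, so that $a_n=0$. This proves the lemma for $d(\xi)\le1/2$, where $|\xi_n|\ge7/8$.

If $d(\xi)\ge1/2$ and $\eta$ is any point with $0<|\xi-\eta|\le1/10$, choose $s=1$. Then $\Gamma_a$ lies within distance $(1+\sqrt2)/10<1/4$ of $\xi$, so $a$ is admissible. A chain of such steps gives $\max v\le C\min v$ over the band $\{d\ge1/2\}$. Together with the first case this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We derive a contradiction for small $\va$. For $0<\rho\le2$ let
\[
m(\rho)=\int_{S\cap\{d<\rho\}}v\,\ud\xi,\qquad
\mu(\rho)=\int_{B\cap\{d<\rho\}}(1-|x|^2)f\,\ud x,
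\]
and let $m=m(2)$ and $\mu=\mu(2)$ be the full integrals.

\textbf{Step 1.} Pointwise bounds.

Averaging Lemma \ref{lem:mono} over $\eta$ gives $v\le C\rho^{1-n}m(\rho)$ on $\{d\ge\rho/2\}$. If $d(\xi)<\rho/2$ and $d(x)\ge\rho$, then $P(x,\xi)\le C\rho^{1-n}$. Hence
\begin{equation}\label{eq:upper}
U(x)\le C\rho^{1-n}m(\rho)\quad\mbox{if }d(x)\ge\rho .
\end{equation}
One of the caps $\{|\xi\mp e_n|<\rho\}$ carries at least half of $m(\rho)$. On the ball of radius $\rho/8$ about the corresponding point $\pm(1-\rho/4)e_n$, we have $1-|x|^2\ge\rho/8$ and $U\ge c\rho^{1-n}m(\rho)$. Hence
\begin{equation}\label{eq:lower}
\mu(\rho)\ge c\rho^{n+1}\big(\rho^{1-n}m(\rho)\big)^{r-1}.
\end{equation}
These two estimates give $f\le C\mu d^{-n-1}$ in $B$. Split the integral defining $h(\xi)$ at $|x-\xi|=d(\xi)/2$, and use this bound on the inner part. With \eqref{eq:P} we obtain
\begin{equation}\label{eq:h}
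c\mu\le h\le C\mu d^{-n}\quad\mbox{on }S .
\end{equation}
Since $v=kh^\gamma$ and $d^{-n\gamma}=d^{2-n}$ is integrable on $S$,
\begin{equation}\label{eq:m}
m\le C\mu^\gamma,\qquad m-m(2\va)\le C\va^{n-1}\mu^\gamma\le Cm(\va).
\end{equation}
So $m\le Cm(2\va)$. We have $1-|x|^2\le2d(x)$ and $(n-1)(r-1)>n+1$. Therefore \eqref{eq:upper} and \eqref{eq:lower} yield
\[
\mu-\mu(2\va)\le C\int_{\{d\ge2\va\}}d\,(d^{1-n}m)^{r-1}\,\ud x
\le C\va^{n+1}(\va^{1-n}m)^{r-1}\le C\mu(2\va).
\]
Thus a fixed fraction of $\mu$ comes from within distance $2\va$ of one pole, say $e_n$. It follows that
\begin{equation}\label{eq:cap}
h\ge c\va^{-n}\mu\quad\mbox{on }\Sigma:=\{\xi\in S:|\xi-e_n|<2\va\}.
\end{equation}

\textbf{Step 2.} A localized Kazdan-Warner identity.

The conformal field $X(x)=\frac12(1+|x|^2)e_n-x_nx$ restricts to $\nabla_S\,\xi_n$ on $S$, and satisfies
\begin{equation}\label{eq:X}
\begin{gathered}
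\dv X=-nx_n,\qquad\dv_SX=-(n-1)\xi_n,\qquad2x\cdot X=x_n(1-|x|^2),\\
2(x-\xi)\cdot\big(X(x)-X(\xi)\big)=-(x_n+\xi_n)|x-\xi|^2 .
\end{gathered}
\end{equation}
Let $Y=\chi(x_n)X$, where $\chi$ is a fixed smooth odd function equal to $1$ on $[1/2,\infty)$. On $B\times S$ consider the field $Z=(Y(x),Y(\xi))$ and the density $\Phi=f(x)P(x,\xi)v(\xi)$. Its marginals are
\[
\int_S\Phi\,\ud\xi=U^r,\qquad\int_B\Phi\,\ud x=hv=kh^{p'} .
\]
The function
\[
R(x,\xi)=Z\log P+\frac1r\dv Y(x)+\frac1{p'}\dv_SY(\xi)
\]
satisfies $|R|\le C$, because
\[
Z\log P=-\chi(x_n)x_n-n\frac{(x-\xi)\cdot(Y(x)-Y(\xi))}{|x-\xi|^2}.
\]
By \eqref{eq:X}, $R=0$ if $x_n,\xi_n>1/2$ or if $x_n,\xi_n<-1/2$.

Apply the divergence theorem to $\Phi Z$ on $\{|x|<\rho\}\times S$ and let $\rho\to1$. The boundary term tends to $0$, since $U$ is bounded and $x\cdot Y=O(1-|x|)$. Hence
\[
\iint\Phi\,\big(Y\log f+Y\log v+Z\log P+\dv Y+\dv_SY\big)=0 .
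\]
Now $\log f=\frac1{r'}\log U^r$ and $\log v=\frac1p\log(hv)+\frac1{p'}\log k$. Using the marginals and integrating by parts, we find
\begin{align*}
\iint\Phi\,Y\log f&=-\frac1{r'}\iint\Phi\dv Y,\\
\iint\Phi\,Y\log v&=-\frac1p\iint\Phi\dv_SY+\frac1{p'}\int_Sh^{p'}\,Yk .
\end{align*}
Therefore
\begin{equation}\label{eq:KW}
\int_Sh^{p'}\,Yk\,\ud\xi=-p'\iint\Phi R\,\ud x\,\ud\xi .
\end{equation}

\textbf{Step 3.} The contradiction.

If $d(\xi)\le1/2$ and $R(x,\xi)\ne0$, then $|x-\xi|\ge3/8$, so $P(x,\xi)\le C(1-|x|^2)$. By \eqref{eq:h} and \eqref{eq:m}, the right side of \eqref{eq:KW} is thus at most
\[
Cm\mu+C\int_{\{d>1/2\}}kh^{p'}\,\ud\xi\le C\mu^{p'} .
\]
On the left side, $Yk\ge0$ on $S$, and integration by parts gives
\[
\int_\Sigma Yk\,\ud\xi=(n-1)\int_\Sigma\xi_n(k-\va^{n-1})\,\ud\xi\ge c\va^{n-1}.
\]
By \eqref{eq:cap} and $np'=2(n-1)$, the left side of \eqref{eq:KW} is at least $c\va^{1-n}\mu^{p'}$. Since $0<\mu<\infty$, we get $\va^{1-n}\le C$, which is false for small $\va$.
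\end{proof}

\end{document}
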